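# The Euler characteristic bounds the number of components of a coamoeba complement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a Laurent polynomial in $n$ variables with $n$-dimensional Newton polytope $\Delta$. A conjecture attributed to Nisse and Passare says that the complement of the closed coamoeba of $f$ has at most $n!\operatorname{vol}\Delta$ components. We prove a stronger bound in every dimension, with no genericity assumption: the number of components is at most the absolute value of the Euler characteristic of $\{f=0\}\subset(\mathbb C^*)^n$. We also prove that the Euler–Mellin integrals attached to the components are linearly independent for generic parameters. For simplicial $\Delta$ with the origin in its interior, the components give a strong exceptional collection of line bundles on the associated toric Fano stack.

## 1. Introduction

Let $f=\sum_{\alpha\in A}c_\alpha z^\alpha$, where $A\subset\mathbb Z^n$ is finite, all $c_\alpha\ne0$, and $\Delta=\operatorname{conv}A$ has dimension $n\ge1$. Put
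$$Z=\{f=0\}\subset(\mathbb C^*)^n,\qquad U=(\mathbb C^*)^n\setminus Z .$$
The *coamoeba* of $f$ is the image of $Z$ in $\mathbb R^n/\mathbb Z^n$ under $\frac1{2\pi}\arg$. Let $N(f)$ be the number of connected components of the complement of its closure. We call these simply the *components*.

### Previous results

The conjectured bound is
$$N(f)\le n!\operatorname{vol}\Delta. \tag{1}$$
It is usually attributed to Passare, and appears to originate in a 2007 talk of Nisse [Fo, §2].

- Forsgård and Johansson proved (1) for $n=2$ [FJ1].
- Nisse announced (1) for all $n$ and proposed a proof; see [Ni] and [Fo, §2]. Later papers still state (1) as a conjecture [Fo, JTW]. We do not use or assess his argument.
- The analogue of (1) is known in all dimensions for the *lopsided* coamoeba, an approximation that detects only some of the components [FJ2, BFP].
- Berkesch, Forsgård and Passare attached an Euler–Mellin integral to each component. They proved linear independence for the lopsided components at totally nonresonant parameters, and for certain special supports [BFP]. For $n=1$, see also [BFM].

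### New results

**Theorem A.** For every $f$ as above,
$$N(f)\ \le\ |\chi(Z)|=|\chi(U)|\ \le\ n!\operatorname{vol}\Delta .$$

The second inequality is standard. The first implies (1), and to my knowledge it is new even for $n=2$.

The improvement can be large. Take $f=\prod_{0\le j<l\le n}(z_j-z_l)$ with $z_0=1$. The components correspond to cyclic orders of $n+1$ points on a circle, so $N(f)=n!$. The space $U$ is the configuration space of $n$ points in $\mathbb C\setminus\{0,1\}$, so $|\chi(U)|=n!$. Thus our bound is attained in every dimension. Here $\Delta$ is a permutohedron, and (1) gives only $n!\,(n+1)^{n-1}$.

Write $N=N(f)$. Choose a point $\theta_j\in\mathbb R^n$ over each component, and a continuous logarithm $\ell_j$ of $f(e^w)$ on $\mathbb R^n+2\pi i\theta_j$. The *Euler–Mellin integrals* are
$$M_j(s,t)=\int_{\mathbb R^n+2\pi i\theta_j}e^{s\cdot w-t\ell_j(w)}\,dw .$$
They are holomorphic on $D=\{p=(s,t)\in\mathbb C^{n+1}:\operatorname{Re}p\in K\}$, where
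$$K=\{\tau(y,1):\tau>0,\ y\in\operatorname{int}\Delta\}.$$

**Theorem B.**

1. There are $\nu_1,\dots,\nu_N\in K\cap\mathbb Z^{n+1}$ such that $\det\big(M_j(p+\nu_l)\big)_{j,l}$ is not identically zero on $D$.
2. Let $f=f_1\cdots f_r$. Let $A_q$ be a set of lattice points of the Newton polytope of $f_q$ that contains the support of $f_q$. Suppose that $\mathbf A=\{(\alpha,e_q):\alpha\in A_q,\ 1\le q\le r\}$ generates $\mathbb Z^{n+r}$. Regard
$$\mathbf M_j(s,t_1,\dots,t_r;c)=\int_{\mathbb R^n+2\pi i\theta_j}e^{s\cdot w}\prod_q f_q(e^w)^{-t_q}\,dw$$
as germs of functions of the coefficients $c\in\mathbb C^{\mathbf A}$. These $N$ germs are linearly independent for all parameters outside a proper analytic subset of the tube over the interior of $\mathbb R_{\ge0}\mathbf A$.

The germs in part 2 are the $\mathbf A$-hypergeometric functions of [BFP]. The theorem covers all components in all dimensions. It does not identify the exceptional parameters.

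Suppose now that $\Delta$ is simplicial and $0\in\operatorname{int}\Delta$. Let $X_\Delta$ be the toric Deligne–Mumford stack whose fan consists of the cones over the proper faces of $\Delta$, with the vertices as marked generators.

**Theorem C.** The components determine a strong exceptional collection of $N(f)$ line bundles on $X_\Delta$.

**Corollary D.** For every $c>3/4$ there are infinitely many smooth Fano polytopes $\Delta$ such that $N(f)<c\cdot n!\operatorname{vol}\Delta$ for every $f$ with Newton polytope $\Delta$.

It was already known that (1) is not attained for some supports; this is due to Forsgård and is reported in [BFP].

### Method

The guiding idea comes from Ueda and Yamazaki [UY], who build on [FHKV]. In their two-dimensional examples, the holes of the coamoeba index a distinguished basis of vanishing cycles. Intersections can be read on the argument torus, and the whole picture lifts to abelian covers.

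We carry this idea to arbitrary $f$. Each component gives a twisted $n$-cycle, built on a $\mathbb Z^{n+1}$-cover of $U$. We compute the intersections of these cycles with fibres of the argument map. Positivity of complex intersections turns the answer into a sum involving a maximum (Proposition 4). That formula forces the intersection matrix to be generically invertible.

The cycles are a version of the classical regularization of twisted cycles [AK]. Their shape is the union of products of faces and normal cones, familiar from [FLTZ].

## 2. Notation and estimates

Let $V$ be the vertex set of $\Delta$, and let $h(u)=\max_{y\in\Delta}y\cdot u$. For a nonempty face $G$, possibly $\Delta$ itself, let
$$\sigma_G=\{u:\ y\cdot u=h(u)\text{ for all }y\in G\}$$
be its normal cone. Let $G^\perp$ be the span of $\sigma_G$. Call $v\in\mathbb R^n$ *generic* if the numbers $\alpha\cdot v$, $\alpha\in V$, are distinct.

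Put
$$F(w)=f(e^w),\qquad F_G(w)=\sum_{\alpha\in A\cap G}c_\alpha e^{\alpha\cdot w},\qquad \Pi_\theta=\mathbb R^n+2\pi i\theta .$$
Let $\Omega\subset\mathbb R^n$ be the interior of the set of $\theta$ for which $F$ has no zero on $\Pi_\theta$. Then $N(f)$ is the number of $\mathbb Z^n$-orbits of connected components of $\Omega$.

The next lemma is essentially known [Jo, NS, NP]. Its proof does not use $\dim\Delta=n$.

**Lemma 1.** Let $\theta\in\Omega$.

(a) There is $c>0$ with $|F(x+2\pi i\theta)|\ge ce^{h(x)}$ for all $x\in\mathbb R^n$.

(b) No $F_G$ has a zero on $\Pi_\theta$.

(c) Any continuous logarithm $\ell$ of $F$ on $\Pi_\theta$ has bounded imaginary part.

*Proof.* Take an open ball $B\subset\Omega$ around $\theta$, and any sequence $x_k\in\mathbb R^n$. Consider
$$e^{-h(x_k)}F(x_k+w)=\sum_\alpha c_\alpha e^{\alpha\cdot x_k-h(x_k)}e^{\alpha\cdot w}.$$
The weights $e^{\alpha\cdot x_k-h(x_k)}$ lie in $[0,1]$ and have maximum $1$. A subsequence therefore converges locally uniformly to a nonzero exponential sum. By Hurwitz's theorem, the limit has no zero on $\mathbb R^n+2\pi iB$.

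Evaluating at $w=2\pi i\theta$ shows that $e^{-h(x_k)}F(x_k+2\pi i\theta)$ cannot tend to $0$. This proves (a). If $x_k=ku$ with $u$ in the relative interior of $\sigma_G$, the limit is $F_G$. This proves (b).

Along a ray in $\Pi_\theta$ starting at $2\pi i\theta$, the function $\operatorname{Im}F$ is a real combination of at most $|A|$ real exponentials. So it vanishes identically or has fewer than $|A|$ zeros. Hence $\operatorname{Im}\ell$ stays within $\pi|A|$ of its initial value. This proves (c). ∎

For $p=(s,t)\in D$ we have $\operatorname{Re}s\cdot x-(\operatorname{Re}t)h(x)\le-c|x|$, with $c>0$ locally uniform in $p$. Parts (a) and (c) then show that $M_j$ converges and is holomorphic on $D$.

## 3. An order map

For $\alpha\in V$ let
$$W_\alpha=\Big\{x\in\mathbb R^n:\ \sum_{\beta\in A\setminus\{\alpha\}}|c_\beta/c_\alpha|\,e^{(\beta-\alpha)\cdot x}<1\Big\}.$$
This set is open and convex. For any $x$ and any $v\in\operatorname{int}\sigma_\alpha$, it contains $x+Tv$ for all large $T$.

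Fix a value of $\log c_\alpha$, and let $\operatorname{Log}$ denote the principal branch. On $W_\alpha+i\mathbb R^n$ the function $F$ has the logarithm
$$\ell_\alpha(w)=\log c_\alpha+\alpha\cdot w+\operatorname{Log}\frac{F(w)}{c_\alpha e^{\alpha\cdot w}} .$$
It satisfies $\ell_\alpha(w+2\pi im)=\ell_\alpha(w)+2\pi i\,\alpha\cdot m$ for $m\in\mathbb Z^n$.

Let $\theta\in\Omega$, and let $\ell$ be a continuous logarithm of $F$ on $\Pi_\theta$. Define the *order* $a=a(\theta,\ell)\in\mathbb Z^V$ by
$$\ell_\alpha-\ell=2\pi i\,a_\alpha\quad\text{on }W_\alpha+2\pi i\theta . \tag{2}$$
Write $\langle m\rangle=(\alpha\cdot m)_{\alpha\in V}$. The following properties are immediate.

- The order is unchanged when $\theta$ moves in a ball in $\Omega$ and $\ell$ is continued.
- Changing the branch $\ell$ adds a constant vector to $a$, and every constant integer vector occurs.
- The pair $(\theta+m,\ \ell(\,\cdot-2\pi im))$ has order $a+\langle m\rangle$.

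Forsgård and Johansson defined a related map for lopsided coamoebas. Part (c) below is close to their result that a cell of the shell contains at most one component [FJ2].

**Lemma 2.** Let $\theta,\theta'\in\Omega$. Put $v=\theta'-\theta$ and $b=a(\theta',\ell')-a(\theta,\ell)$.

(a) If $[\alpha,\beta]$ is an edge of $\Delta$ and $\alpha\cdot v\ge\beta\cdot v$, then $b_\alpha\ge b_\beta$.

(b) If $v$ is generic and $\alpha\in V$ maximizes $\alpha\cdot v$, then $b_\alpha=\max_{\beta\in V}b_\beta$.

(c) If $b$ is a constant vector, then $\theta$ and $\theta'$ lie in the same connected component of $\Omega$.

*Proof.* For vertices $\alpha,\beta$ and points $x_\alpha,x_\beta\in\mathbb R^n$, let $P(x_\alpha,x_\beta)$ be the closed polygonal path
$$x_\beta+2\pi i\theta\ \to\ x_\alpha+2\pi i\theta\ \to\ x_\alpha+2\pi i\theta'\ \to\ x_\beta+2\pi i\theta'\ \to\ x_\beta+2\pi i\theta .$$
If $x_\alpha\in W_\alpha$ and $x_\beta\in W_\beta$, then $F$ has the logarithms $\ell,\ell_\alpha,\ell',\ell_\beta$ on the four sides. Adding their increments and using (2) gives
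$$\text{winding number of }F\text{ along }P(x_\alpha,x_\beta)\ =\ b_\alpha-b_\beta. \tag{3}$$

(a) Let $G=[\alpha,\beta]$, and let $\delta$ be the primitive vector in the direction of $\alpha-\beta$. Then $F_G(w)=e^{\beta\cdot w}g(e^{\delta\cdot w})$ for a polynomial $g$.

Choose $x_\alpha$ with $\delta\cdot x_\alpha$ so large and positive that the $\alpha$-term of $F_G$ exceeds the sum of the moduli of its other terms. Choose $x_\beta$ similarly, with $\delta\cdot x_\beta$ large and negative. By this choice and Lemma 1(b), $F_G$ has no zero on $P=P(x_\alpha,x_\beta)$.

The map $w\mapsto\zeta=\delta\cdot w$ sends $P$ to the boundary of a rectangle. Since $\delta\cdot v\ge0$, this boundary is positively oriented or degenerate. The argument principle for $g(e^\zeta)$ shows that $F_G$ has nonnegative winding number along $P$.

Take $u$ in the relative interior of $\sigma_G$. As $T\to\infty$, we have $e^{-Th(u)}F(w+Tu)\to F_G(w)$ uniformly on $P$. Also $x_\alpha+Tu\in W_\alpha$ and $x_\beta+Tu\in W_\beta$ for large $T$. Applying (3) to $P+Tu$ gives $b_\alpha-b_\beta\ge0$.

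(b) Every vertex is joined to $\alpha$ by an edge path along which $y\cdot v$ increases. Apply (a) along this path.

(c) After moving $\theta'$ slightly, assume that $v$ is generic. Let $\alpha$ and $\beta$ be the vertices that maximize and minimize $y\cdot v$. Fix $x\in\mathbb R^n$. For large $T$ we have $x+Tv\in W_\alpha$ and $x-Tv\in W_\beta$.

The path $P(x+Tv,x-Tv)$ bounds the rectangle
$$\{x+2\pi i\theta+\zeta v:\ |\operatorname{Re}\zeta|\le T,\ 0\le\operatorname{Im}\zeta\le2\pi\},$$
which lies in a complex line. By (3) and the argument principle, $F$ has $b_\alpha-b_\beta=0$ zeros in this rectangle. Since $x$ was arbitrary, $F$ has no zero on $\mathbb R^n+2\pi i[\theta,\theta']$.

Orders are locally constant, so the same holds for all small translates of the segment. Hence $[\theta,\theta']\subset\Omega$. ∎

## 4. Twisted cycles and their intersection matrix

In this section $\theta_1,\dots,\theta_N\in\Omega$ represent any finite set of distinct components. Choose logarithms $\ell_j$ and put $a^j=a(\theta_j,\ell_j)$. For $m\in\mathbb Z^n$ define
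$$b^{jl}(m)=a^l-a^j+\langle m\rangle,\qquad d_{jl}(m)=\max_{\alpha\in V}b^{jl}_\alpha(m).$$
By Lemma 2(c), and because $\dim\Delta=n$,
$$b^{jl}(m)\text{ is a constant vector only if }j=l\text{ and }m=0. \tag{4}$$

### 4.1 Twisted homology

Let
$$\widehat U=\{(w,\lambda)\in\mathbb C^n\times\mathbb C:\ e^\lambda=F(w)\}.$$
The group $\Gamma=\mathbb Z^n\times\mathbb Z$ acts freely by translations by $2\pi i(m,k)$, with quotient $U$. For $p=(s,t)$ define the character
$$\varepsilon_p(m,k)=e^{2\pi i(s\cdot m-tk)}.$$
*Twisted chains* are complex singular chains on $\widehat U$ modulo the relations $g\gamma=\varepsilon_p(g)\gamma$ for $g\in\Gamma$. Their homology $H_*(U;\varepsilon_p)$ is the usual twisted homology for $z^sf^{-t}$.

We work on the convex domain $D'=\{p:-\operatorname{Im}p\in K\}$. If $-\operatorname{Im}p=\tau(y_0,1)$, then
$$|\varepsilon_p(m,k)|=e^{-2\pi\tau(k-y_0\cdot m)},\qquad h(m)-y_0\cdot m\ge c|m|, \tag{5}$$
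with $c>0$ locally uniform in $p$.

### 4.2 A polyhedral model

Put
$$\Lambda=\bigcup_G G\times\sigma_G\ \subset\ Y=\bigcup_G G\times G^\perp\ \subset\ \Delta\times\mathbb R^n.$$
The map $(y,u)\mapsto y+u$ is a piecewise linear homeomorphism $\Lambda\to\mathbb R^n$. Its inverse is given by nearest-point projection onto $\Delta$. We orient $\Lambda$ by this map.

Let $\mathcal H$ be the arrangement of hyperplanes $(\alpha-\beta)\cdot u=k$, where $\alpha\ne\beta\in V$ and $k\in\mathbb Z$. It cuts $\mathbb R^n$ into bounded cells and is invariant under $\mathbb Z^n$. Each $\sigma_G$ and each $G^\perp$ is a union of cells.

For a simplex $S$ of the barycentric subdivision of $\Delta$, let $G(S)$ be the smallest face containing it. Give $Y$ the cells $S\times Q$, where $Q\subset G(S)^\perp$ is a cell of $\mathcal H$. Then $\Lambda$ is a subcomplex, and the sum of its oriented $n$-cells is a locally finite cycle. We regard cells as singular chains by barycentric subdivision, which commutes with translations.

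Choose $v_G$ in the relative interior of each $\sigma_G$, so that $v_\Delta=0$. Let $\kappa:\Delta\to\mathbb R^n$ send the barycentre of $G$ to $v_G$ and be affine on each $S$. The cones spanned by the $v_G$ along flags of proper faces subdivide the normal fan. So $\kappa$ is a homeomorphism onto a star-shaped neighbourhood of $0$, and $0\notin\kappa(\partial\Delta)$.

There is $\eta>0$ such that
$$\alpha\cdot\kappa(y)\le h(\kappa(y))-\eta\qquad\text{whenever }y\in G,\ \alpha\in A\setminus G. \tag{6}$$
Indeed, $\kappa(y)$ is a convex combination of vectors $v_{G'}$, where $G'$ runs through a chain of faces of $G$. These vectors lie in the normal cone of the smallest face in the chain, and $h$ is linear on that cone. Each of the finitely many numbers $h(v_{G'})-\alpha\cdot v_{G'}$ with $\alpha\notin G'$ is positive.

### 4.3 The cycles

Fix $j$ and let $R>0$. For $(y,u)\in Y$ put
$$w^0=R\kappa(y)+2\pi i\theta_j,\qquad w=w^0+2\pi iu .$$
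If $(y,u)\in G\times G^\perp$, then $\alpha\cdot u=y\cdot u$ for all $\alpha\in G$. So the terms indexed by $G$ cancel in $F(w)-e^{2\pi iy\cdot u}F(w^0)$. By (6) and Lemma 1(a),
$$\left|\frac{F(w)}{e^{2\pi iy\cdot u}F(w^0)}-1\right|\le Ce^{-\eta R}\quad\text{uniformly on }Y .$$
Take $R$ so large that the right side is less than $1/2$ and $Rv_\alpha\in W_\alpha$ for all $\alpha\in V$. Define $\Psi_j:Y\to\widehat U$ by $\Psi_j(y,u)=(w,\lambda)$, where
$$\lambda=\ell_j(w^0)+2\pi i\,y\cdot u+\operatorname{Log}\frac{F(w)}{e^{2\pi iy\cdot u}F(w^0)} . \tag{7}$$
This map is continuous, and it is smooth on each cell. For $(y,u)\in G\times G^\perp$, $m\in\mathbb Z^n\cap G^\perp$ and any vertex $\alpha$ of $G$,
$$\Psi_j(y,u+m)=(m,\alpha\cdot m)\,\Psi_j(y,u). \tag{8}$$

**Lemma 3.** For $p\in D'$, the sum
$$\gamma_j(p)=\sum_{e\text{ an }n\text{-cell of }\Lambda}(\Psi_j)_*e$$
converges absolutely in a finite-dimensional space of twisted chains, and it is a cycle. It is a combination of the images of finitely many fixed cells of $Y$, with coefficients that are holomorphic in $p$ and independent of $R$. Its homology class is independent of large $R$.

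*Proof.* Fix $S$, put $G=G(S)$, and let $\alpha$ be a vertex of $G$. The lattice $\mathbb Z^n\cap G^\perp$ acts freely on the cells in $G^\perp$, with finitely many orbits. Choose representatives $Q_0$. By (8), with compatible orientations,
$$(\Psi_j)_*\big(S\times(Q_0+m)\big)=\varepsilon_p(m,\alpha\cdot m)\,(\Psi_j)_*(S\times Q_0)$$
as twisted chains.

If the cell on the left lies in $\Lambda$, then $m$ is within bounded distance of $\sigma_G$. Hence $\alpha\cdot m\ge h(m)-C$. By (5), the coefficients decay exponentially in $|m|$, locally uniformly in $p$. This proves convergence and the assertion about coefficients.

The same estimate holds for cells of every dimension. We may therefore take the boundary term by term and rearrange, which gives $\partial\gamma_j=0$.

Varying $R$ gives a homotopy that satisfies (8). Summing its prisms in the same way shows that the homology class does not change. ∎

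### 4.4 Intersections with fibres of the argument map

Choose $\theta'_l$ in a small ball around $\theta_l$ so that no difference $\theta'_l-\theta_j$ lies on a hyperplane of $\mathcal H$. Continue $\ell_l$ to $\Pi_{\theta'_l}$. The order is still $a^l$. Put
$$L_l=\{(w,\ell_l(w)):w\in\Pi_{\theta'_l}\}\subset\widehat U .$$
This is a closed submanifold of real codimension $n$, co-oriented by $\operatorname{Im}w$. Its $\Gamma$-translates are disjoint and form a locally finite family. Ordinary intersection numbers therefore define a linear functional
$$I_l:H_n(U;\varepsilon_p)\to\mathbb C,\qquad I_l(\gamma)=\sum_{g\in\Gamma}\varepsilon_p(g)\,(\gamma\cdot gL_l).$$
This is the pairing with the twisted Thom class of the fibre of the argument map over $\theta'_l$.

**Proposition 4.** For $p\in D'$,
$$I_l(\gamma_j(p))=\sum_{m\in\mathbb Z^n}\exp\Big(2\pi i\big(s\cdot m-t\,d_{jl}(m)\big)\Big). \tag{9}$$

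*Proof.* The point $\Psi_j(y,u)$ lies on a translate of $L_l$ exactly when $u=\theta'_l+m-\theta_j$ for some $m\in\mathbb Z^n$. Such a $u$ is generic and lies in the interior of an $n$-cell of $\mathcal H$. The only point of $\Lambda$ over it is $(\alpha,u)$, where $\alpha$ is the vertex maximizing $\alpha\cdot u$.

Near this point, $\Lambda$ is oriented by $u$, and $\operatorname{Im}w=2\pi(\theta_j+u)$. So the intersection is transverse and has sign $+1$.

It remains to find which translate is met. On $\{\alpha\}\times\mathbb R^n$ we have $\operatorname{Re}w=Rv_\alpha\in W_\alpha$. There $\lambda$ is a continuous logarithm of $F$ that equals $\ell_j$ at $u=0$. By (2),
$$\lambda=\ell_\alpha(w)-2\pi i\,a^j_\alpha .$$
At the intersection point write $w=w'+2\pi im$ with $w'\in\Pi_{\theta'_l}$. Using (2) again,
$$\lambda=\ell_l(w')+2\pi i\,(a^l_\alpha+\alpha\cdot m-a^j_\alpha).$$
So the point lies on $(m,b^{jl}_\alpha(m))L_l$. Lemma 2(b), applied to $\theta_j$ and $\theta'_l+m$, gives $b^{jl}_\alpha(m)=d_{jl}(m)$. Summing over $m$ proves (9). ∎

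**Proposition 5.** The determinant of the matrix (9) is holomorphic and not identically zero on $D'$. Hence $\gamma_1(p),\dots,\gamma_N(p)$ are linearly independent in $H_n(U;\varepsilon_p)$ for $p$ in a nonempty open set.

*Proof.* Holomorphy follows from (5), since $d_{jl}(m)\ge h(m)-C$.

Choose weights $\rho_\alpha>0$, $\alpha\in V$, with sum $1$. Put $y_0=\sum\rho_\alpha\alpha\in\operatorname{int}\Delta$. For $b\in\mathbb Z^V$ set
$$E(b)=\max_\alpha b_\alpha-\rho\cdot b .$$
Then $E(b)\ge0$, with equality exactly when $b$ is constant. Since $\rho\cdot\langle m\rangle=y_0\cdot m$,
$$d_{jl}(m)-y_0\cdot m=E(b^{jl}(m))+\rho\cdot a^l-\rho\cdot a^j .$$
At $p=-i\tau(y_0,1)$ with $\tau>0$, formula (9) therefore becomes
$$e^{-2\pi\tau\rho\cdot a^j}\;I_l(\gamma_j)\;e^{2\pi\tau\rho\cdot a^l}=\sum_{m\in\mathbb Z^n}e^{-2\pi\tau E(b^{jl}(m))}.$$
The series converges for $\tau=1$, and its terms do not increase with $\tau$. By (4) and dominated convergence, it tends to $\delta_{jl}$ as $\tau\to\infty$. The left side is a diagonal conjugate of the matrix (9). So the determinant of (9) tends to $1$. ∎

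## 5. Proof of Theorem A

We use the generic vanishing theorem [AFST, Theorem 2.4]. It says that for any fixed $f$, the twisted (co)homology of $U$ vanishes outside degree $n$ for generic $p$, and in particular for a dense set of $p\in\mathbb C^{n+1}$. The Euler characteristic does not depend on the rank-one local system. So for those $p$,
$$\dim H_n(U;\varepsilon_p)=(-1)^n\chi(U).$$

Take any $N$ distinct components, and choose such a $p$ in the open set of Proposition 5. We obtain $N\le|\chi(U)|$. Hence $N(f)\le|\chi(U)|$. Also $\chi(U)=-\chi(Z)$, because $\chi((\mathbb C^*)^n)=0$.

We recall why the second inequality holds. The variety $U$ is smooth and very affine. By Huh's theorem [Hu, Theorem 1], a general function $z^sf^{-t}$ has exactly $(-1)^n\chi(U)$ critical points on $U$. They are isolated solutions in $(\mathbb C^*)^n$ of
$$s_kf-t\,z_k\frac{\partial f}{\partial z_k}=0,\qquad k=1,\dots,n .$$
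These equations are supported in $\Delta$. By Bernstein's theorem [Be], they have at most $n!\operatorname{vol}\Delta$ isolated solutions. ∎

## 6. Proof of Theorem B

**Part 1.** The form $\omega_p=e^{s\cdot w-t\lambda}\,dw_1\wedge\dots\wedge dw_n$ on $\widehat U$ is closed and satisfies $g^*\omega_p=\varepsilon_p(g)\omega_p$. So it pairs with twisted homology. By Lemma 3,
$$P_j(p)=\int_{\gamma_j(p)}\omega_p$$
is holomorphic on $D'$ and independent of $R$.

We claim that
$$P_j=\pm M_j\quad\text{on }D\cap D'. \tag{10}$$
The $n$-cells $S\times\{0\}$ together contribute, up to a fixed sign, the integral over $R\kappa(\Delta)+2\pi i\theta_j$. This tends to $M_j(p)$ as $R\to\infty$.

The rest of $\gamma_j$ is a finite combination, with coefficients independent of $R$, of images of cells $S\times Q_0$ with $S\subset\partial\Delta$. On these cells $u$ is bounded, and $x=\operatorname{Re}w$ satisfies $|x|\ge cR$. By (7) and Lemma 1, we have $\operatorname{Re}\lambda\ge h(x)-C$ and $|\operatorname{Im}\lambda|\le C$, uniformly in $R$. Since $p\in D$, it follows that $|e^{s\cdot w-t\lambda}|\le C'e^{-c'R}$ with $c'>0$. The pullback of $dw_1\wedge\dots\wedge dw_n$ is $O(R^n)$. So these contributions tend to $0$, which proves (10).

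Choose $p_0\in D'$ at which the classes $\gamma_j(p_0)$ are independent. For $\nu=(m,k)\in\mathbb Z^{n+1}$,
$$\varepsilon_{p_0+\nu}=\varepsilon_{p_0},\qquad \gamma_j(p_0+\nu)=\gamma_j(p_0),\qquad \omega_{p_0+\nu}=z^mf^{-k}\omega_{p_0}.$$
The functions $z^mf^{-k}$ span the coordinate ring of the affine variety $U$. By Deligne's comparison theorem [De, II.6], twisted cohomology is computed by algebraic forms. Hence integration of the forms $\omega_{p_0+\nu}$ spans the dual of $H_n(U;\varepsilon_{p_0})$; see also [AFST, §2].

We can therefore choose $\nu_1,\dots,\nu_N$ with $\det(P_j(p_0+\nu_l))\ne0$. The domain $D'$ is invariant under real translations. After adding a common lattice vector to the $\nu_l$ and subtracting it from $p_0$, we may assume that all $\nu_l\in K$.

The holomorphic function $\det(P_j(p+\nu_l))$ is not identically zero on the connected set $D'$. So it is not identically zero on the nonempty open subset $D\cap D'$. Now (10) proves part 1.

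**Part 2.** Let $\mathbf K$ be the interior of $\mathbb R_{\ge0}\mathbf A$, and let $c^0$ be the given coefficient vector. Lemma 1 applies to each $f_q$. Its estimates (a) and (c) persist for $c$ near $c^0$, because $A_q$ lies in the Newton polytope of $f_q$. Thus $\mathbf M_j(\mathbf p;c)$ is holomorphic for $\operatorname{Re}\mathbf p\in\mathbf K$ and $c$ near $c^0$. Differentiation under the integral gives
$$\frac{\partial}{\partial c_{q,\alpha}}\mathbf M_j(\mathbf p;c)=-t_q\,\mathbf M_j\big(\mathbf p+(\alpha,e_q);c\big). \tag{11}$$

Put $\iota(s,t)=(s,t,\dots,t)$. Since $\Delta$ is the Minkowski sum of the Newton polytopes of the $f_q$, we have $\iota(K)\subset\mathbf K$. Take $\ell_j$ to be the sum of the chosen logarithms of the factors. Then $\mathbf M_j(\iota p;c^0)=M_j(p)$.

Because $\mathbf A$ generates the lattice, the semigroup $\mathbb N\mathbf A$ contains a translate of $\mathbb R_{\ge0}\mathbf A\cap\mathbb Z^{n+r}$. This is a standard consequence of Gordan's lemma. Add to all the $\nu_l$ of part 1 the same large multiple of a vector in $K\cap\mathbb Z^{n+1}$. The determinant in part 1 remains a nonzero holomorphic function, and now $\iota\nu_l\in\mathbb N\mathbf A$ for all $l$.

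By (11), there are monomials $\partial_l$ in the operators $\partial/\partial c_{q,\alpha}$ such that
$$\partial_l\mathbf M_j(\mathbf p;c^0)=B_l(\mathbf p)\,\mathbf M_j(\mathbf p+\iota\nu_l;c^0).$$
Here $B_l$ is a product of factors $-(t_q+k)$ with $k\ge0$. None vanishes, since $\operatorname{Re}t_q>0$. So the holomorphic function $\det(\partial_l\mathbf M_j(\mathbf p;c^0))$ is nonzero at some point $\mathbf p=\iota p$. Outside its zero set, the germs are linearly independent. ∎

## 7. Proofs of Theorem C and Corollary D

Let $X=X_\Delta$. For $b\in\mathbb Z^V$, write $\mathcal O(b)$ for the line bundle of the toric divisor with coefficients $b_\alpha$. For $J\subset V$, let $\partial\Delta[J]$ be the subcomplex of $\partial\Delta$ induced on $J$.

We use two standard facts [Ef, §§3–4]. First, $\operatorname{Pic}X=\mathbb Z^V/\{\langle m\rangle:m\in\mathbb Z^n\}$. Second,
$$H^k(X,\mathcal O(b))\cong\bigoplus_{m\in\mathbb Z^n}\widetilde H_{k-1}\big(\partial\Delta[\{\alpha:b_\alpha+\alpha\cdot m<0\}];\mathbb C\big), \tag{12}$$
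where the empty complex has reduced homology $\mathbb C$ in degree $-1$.

**Lemma 6.** Order the vertices by a generic linear function $y\mapsto y\cdot v$. Let $J\subset V$ be nonempty and proper. Suppose that $J$ contains every lower neighbour of each of its elements. Then $\partial\Delta[J]$ is contractible.

*Proof.* The set $J$ contains the lowest vertex. It omits the highest, because every vertex can be reached from the highest by a descending edge path.

Add the vertices of $J$ in increasing order. Adding a vertex $\alpha$ other than the first attaches a cone over its *lower link*, the subcomplex of its link induced on its lower neighbours.

The link of $\alpha$ is the boundary of the vertex figure, a convex polytope. The hyperplane $y\cdot v=\alpha\cdot v$ misses the vertices of this polytope and has vertices on both sides. The part of the boundary below the hyperplane is therefore contractible. It deformation retracts onto the lower link. So each step preserves the homotopy type. ∎

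**Proof of Theorem C.** Fix $\rho_\alpha>0$ with $\sum\rho_\alpha=1$ and $\sum\rho_\alpha\alpha=0$. Choose the branch $\ell_j$ so that
$$0\le\rho\cdot a^j<1,$$
and put $\mathcal L_j=\mathcal O(a^j)$. Since $\rho\cdot\langle m\rangle=0$, this bundle depends only on the component and on $\rho$. Number the components so that $\rho\cdot a^j$ is nondecreasing.

By (12), the groups $\operatorname{Ext}^*(\mathcal L_j,\mathcal L_l)$ are computed from the sets
$$J=\{\alpha:b_\alpha<0\},\qquad b=b^{jl}(m),\quad m\in\mathbb Z^n.$$
We have $\rho\cdot b=\rho\cdot a^l-\rho\cdot a^j>-1$, so $J\ne V$. By Lemma 2(a), $J$ is closed under passing to lower neighbours for the generic vector $v=\theta'_l+m-\theta_j$. By Lemma 6, $\partial\Delta[J]$ is empty or contractible. Hence
$$\operatorname{Ext}^k(\mathcal L_j,\mathcal L_l)=0\qquad\text{for all }k>0\text{ and all }j,l.$$

Suppose that $j\ne l$ and $\operatorname{Hom}(\mathcal L_j,\mathcal L_l)\ne0$. Then some $b=b^{jl}(m)$ has all entries nonnegative. By (4) it is nonzero, so $\rho\cdot b>0$ and $j<l$. Finally, $\operatorname{End}\mathcal L_j=\mathbb C$. Thus $(\mathcal L_1,\dots,\mathcal L_N)$ is a strong exceptional collection. ∎

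For example, take $f=z_1+z_2+1/(z_1z_2)$, the mirror of $\mathbb P^2$ studied in [UY]. The points $\theta=(0,0)$, $(\frac23,\frac23)$, $(\frac13,\frac13)$ give $\mathcal O,\mathcal O(1),\mathcal O(2)$.

**Proof of Corollary D.** Efimov proved that for every $c>3/4$ there are infinitely many smooth toric Fano varieties $X$ on which every exceptional collection of line bundles has length less than $c\operatorname{rk}K_0(X)$ [Ef, Theorem 1.3]. For the fan polytope $\Delta$ of such a variety, $\operatorname{rk}K_0(X)=n!\operatorname{vol}\Delta$. Apply Theorem C. ∎
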